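\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\E{{\mathcal E}}
\def\Area{{\rm Area}}

\begin{document}

\title{Geodesics that halve the area and the rigidity of Zoll spheres
\thanks{Mathematics Subject Classification: 53C22, 53C24, 53A15.}
\thanks{Keywords: affine isoperimetric inequality, Blaschke conjecture, Jacobi equation, Mabuchi energy, Zoll metric.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Riemannian 2-sphere whose geodesics are all closed, and all divide it into two parts of equal area, is round. No symmetry, curvature bound or closeness to the round metric is assumed. This strengthens Green's solution of the Blaschke conjecture for surfaces. As a consequence, the Mabuchi energy decreases along an explicit infinitesimal Zoll deformation of every non-round Zoll metric. We also construct a Zoll Finsler sphere on which no positive measure is halved by all geodesics.
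\end{abstract}

\section*{Introduction}

In \cite{Z} O.\,Zoll found non-round surfaces of revolution whose geodesics are all simple closed curves of the same length. Metrics with this property turned out to be plentiful. V.\,Guillemin \cite{Gu} showed that every odd function on $S^2$ is the initial velocity of a conformal Zoll deformation of the round metric, and C.\,LeBrun and L.\,Mason \cite{LM1,LM2} obtained Zoll metrics from totally real Lagrangian surfaces in the complement of a conic in $\CP^2$. One would like to know what distinguishes the round sphere among all of these.

The classical answer was conjectured by W.\,Blaschke and proved by L.\,Green \cite{Gr}: a Zoll metric that descends to $\RP^2$ is round. For such a metric a single isometry exchanges the two sides of every geodesic, and the first conjugate point always occurs after exactly half a period. Green's proof and its extension to higher dimensions by M.\,Berger and J.\,Kazdan \cite{Be} depend on this control of conjugate points. The twistor proof in \cite{LM1} works on $\RP^2$ itself. Neither applies when the two sides of a geodesic are only known to have the same size.

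By the Gauss--Bonnet formula each geodesic of any Zoll sphere halves the total curvature. The problem we settle is whether a non-round Zoll sphere can have all of its geodesics halve the {\it area}. It cannot (Theorem~\ref{T:main}), and Green's theorem is a special case. We know of no earlier treatment of this question.

The problem also arises from the conjecture that the moduli space of Zoll metrics on $S^2$ is connected \cite[Conjecture 5.1]{LM1}. An obvious plan is to flow a given Zoll metric to the round one, but D.\,Jane \cite{J} showed that the Ricci flow leaves the Zoll class. One may instead try to decrease an energy while staying in the class, and then the first danger is to get stuck at a constrained critical point. We show that for the Mabuchi energy the geodesics of such a critical point halve the area. Hence the round metric is the only one (Theorem~\ref{T:energy}). This removes one obstacle to connectedness, but we do not prove that conjecture. In the Finsler setting S.\,Sabourau \cite{S} contracted the space of Zoll projective planes by applying the curvature flow to all geodesics at once. On the round sphere a simple closed curve survives this flow only if it halves the area. Theorem~\ref{T:finsler} shows that for Zoll Finsler spheres this cannot always be arranged by a diffeomorphism.

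Our method is to convert the condition on areas into a differential equation. If all geodesics halve the area, then there is a function $w$ on the unit tangent bundle with mean value $1$ that satisfies
$$
w''+Kw=1
$$
along every geodesic, where $K$ is the Gauss curvature. From $w$ and two Jacobi fields we build a convex plane curve for each geodesic. Its affine length is the length $2\pi$ of the geodesic, its affine curvature is $K$, and it encloses the area $\frac12\int w\,dt$. The affine isoperimetric inequality says that this area is at least $\pi$, while the mean value of $w$ says that it equals $\pi$ on average. So all the curves are ellipses. The scheme of averaging a sharp inequality over geodesics and comparing the result with a topological identity is that of Green and Berger--Kazdan. The function $w$ and the convex curves are what allow us to do without conjugate points.

Section~\ref{S:1} collects the facts we need about Zoll spheres and expresses the area cut off by a geodesic as an integral along it. Section~\ref{S:2} treats two explicit families, surfaces of revolution and Finsler spheres with circular geodesics. The function $w$ and the convex curves are constructed in Section~\ref{S:3}, and the rigidity theorem is proved in Section~\ref{S:4}. Section~\ref{S:5} contains the application to the energy. We close by describing what is still missing for connectedness.

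\section{Zoll spheres}\label{S:1}

We begin with notation and two known topological facts, and then introduce the quantity that measures how unevenly a geodesic divides the sphere. All metrics are $C^\infty$.

Let $M$ be an oriented 2-sphere with a Riemannian metric $g$ all of whose geodesics are closed. By a theorem of D.\,Gromoll and K.\,Grove \cite{GG} the geodesics are then simple and have a common length. We always rescale so that this length is $2\pi$, and call $(M,g)$ a {\bf Zoll sphere}. We write $dA$ for the area form, $\Delta={\rm div}\,{\rm grad}$ for the Laplacian, and $iv$ for the rotation of a tangent vector $v$ by $+\pi/2$.

The unit tangent bundle $SM$ carries three standard vector fields. The field $X$ generates the geodesic flow $\phi_t$, the field $V$ generates the rotation of the fibers, and $H$ at $(x,v)$ is the horizontal lift of $iv$. They satisfy
\begin{equation}\label{e:comm}
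[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=KV,
\end{equation}
and they preserve the Liouville measure $d\mu$, the product of $dA$ and the angle measure on the fibers. Functions on $M$ will be treated as functions on $SM$. For such a function $h$,
\begin{equation}\label{e:lap}
Vh=0,\qquad X^2h+H^2h=\nabla^2h(v,v)+\nabla^2h(iv,iv)=\Delta h.
\end{equation}

Let $\gamma$ be a unit speed geodesic. Normal Jacobi fields along it have the form $y\,i\gamma'$ with $y''+Ky=0$. They are all $2\pi$-periodic because $\phi_{2\pi}$ is the identity.

\begin{definition}
A {\bf Jacobi curve} of $\gamma$ is a map $\eta=(y_1,y_2):\R/2\pi\mathbb Z\to\R^2$ such that
\begin{equation}\label{e:jac}
\eta''+K\eta=0,\qquad \det(\eta,\eta')=1.
\end{equation}
\end{definition}

Any two solutions with Wronskian $1$ form a Jacobi curve. Such a curve misses the origin, and its polar angle strictly increases. The next lemma is well known \cite{W,Be,LM1}. We include the proof because both constants in it are essential for us.

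\begin{lemma}\label{L:top}
A Zoll sphere has area $4\pi$, and every Jacobi curve winds exactly once around the origin.
\end{lemma}

\begin{proof}
The geodesic flow is a free circle action, so $SM\simeq\RP^3$ is a principal circle bundle over the closed surface $G$ of oriented geodesics. The canonical contact form $\alpha$ is a connection form on it, and $d\alpha$ descends to an area form on $G$. Thus $G$ is orientable and has finite fundamental group, so $G\simeq S^2$. The Euler number $e$ of the bundle satisfies $|e|=|H_1(\RP^3)|=2$. Therefore
$$
2\pi\,\Area(M)=\Bigl|\int_{SM}\alpha\wedge d\alpha\Bigr|=(2\pi)^2|e|=8\pi^2.
$$

The field $V$ is nowhere tangent to the orbits. Projecting it to $G$ gives a fiber preserving map from $SM$ to the circle bundle of $TG$. Identify $T_\gamma G$ with the space of solutions of $y''+Ky=0$. Then $V$ at $\gamma'(t)$ projects to the solution with value $0$ and derivative $1$ at time $t$, which is $y_1(t)y_2(\cdot)-y_2(t)y_1(\cdot)$. Hence the map has degree $\pm k$ on the fibers, where $k\geq1$ is the winding number of $\eta$. Comparing Euler numbers we get $2=\chi(G)=k|e|=2k$.
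\end{proof}

\begin{definition}
Let $D_\gamma$ be the disc to the left of an oriented geodesic $\gamma$. The {\bf imbalance} of $\gamma$ is
$$
a(\gamma):=\Area(D_\gamma)-2\pi .
$$
\end{definition}

By Lemma~\ref{L:top} a geodesic halves the area if and only if its imbalance is $0$. We regard $a$ as a flow invariant function on $SM$. The same lemma and the Gauss--Bonnet formula give $\int_M(1-K)\,dA=0$. So we can fix, for the rest of the paper, a smooth function $h$ on $M$ with
\begin{equation}\label{e:h}
\Delta h=1-K.
\end{equation}

\begin{lemma}\label{L:imb}
The imbalance is a smooth function on $SM$, and
\begin{equation}\label{e:imb}
a=-\int_0^{2\pi}(Hh)\circ\phi_t\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial D_\gamma$ is a geodesic, $\int_{D_\gamma}K\,dA=2\pi$. The outer unit normal of $D_\gamma$ is $-i\gamma'$, so the divergence theorem gives
$$
a(\gamma)=\int_{D_\gamma}(1-K)\,dA=\int_{D_\gamma}\Delta h\,dA=-\int_0^{2\pi}dh(i\gamma')\,dt.
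$$
This is \eqref{e:imb}, and smoothness follows from it.
\end{proof}

\section{Surfaces of revolution and Finsler spheres}\label{S:2}

In two families the areas cut off by geodesics can be studied by hand. Nothing in this section is used later. Its purpose is to show how far the hypotheses of the main theorem are needed, and what can happen outside Riemannian geometry.

\begin{example}[Surfaces of revolution]\rm
For a smooth odd function $q:[-1,1]\to(-1,1)$ with $q(1)=0$ the metric
$$
g=(1+q(\cos r))^2dr^2+\sin^2r\,d\vartheta^2
$$
is Zoll \cite[Corollary 4.16]{Be}. Put $z=\cos r$ and $P(z)=\int_z^1q$, which is an even function. Along a geodesic with Clairaut constant $c\in(0,1)$ the height $z$ runs twice over $[-z_0,z_0]$, where $z_0=\sqrt{1-c^2}$, and
$$
d\vartheta=\frac{c\,(1+q(z))\,|dz|}{(1-z^2)\sqrt{z_0^2-z^2}}.
$$
The disc containing the pole $z=1$ has area $\oint(1-z+P)\,d\vartheta$, and $\oint d\vartheta=2\pi$. The even part of $(P-z)(1+q)$ is $P-zq=(zP)'$, so
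$$
a=4c\int_0^{z_0}\frac{(zP)'\,dz}{(1-z^2)\sqrt{z_0^2-z^2}}.
$$
The Abel transform is injective, so $a\equiv0$ forces $q=0$. On the other hand, take a small even $P\not\equiv0$ with compact support in $\{1-\varepsilon<|z|<1\}$ and set $q=-P'$. This metric is not round, but every geodesic with $z_0\leq1-\varepsilon$ halves its area. Thus rigidity fails if one exempts a set of geodesics of arbitrarily small positive measure.
\end{example}

A positively curved Zoll sphere always carries some area form that all geodesics halve, namely $K\,dA$. For Finsler metrics even this can fail. We use the following result of J.C.\,\'Alvarez Paiva and G.\,Berck \cite{AB}, who also describe all families to which it applies. Suppose that a smooth two-parameter family of round circles on $S^2$ contains exactly one circle tangent to each tangent line, and that this circle depends smoothly on the line. Then the circles are the geodesics of a smooth reversible Finsler metric.

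In the rest of this section $S^2$ is the unit sphere in $\R^3$, and $B(n,r)$ is the closed spherical disc with center $n$ and radius $r$.

\begin{lemma}\label{L:circ}
Let $f$ be a smooth odd function on $S^2$ with Lipschitz constant less than $1$. Then the circles $\partial B(n,\frac\pi2+f(n))$, $n\in S^2$, form a family of the above kind.
\end{lemma}

\begin{proof}
Since $2|f(n)|=|f(n)-f(-n)|<\pi$, the radii lie in $(0,\pi)$. The centers $n$ and $-n$ give the two sides of the same circle. The discs that have $x$ on the boundary with inner unit normal $\nu$ are $B(n(r),r)$, where $n(r)=x\cos r+\nu\sin r$ and $0<r<\pi$. The function $r-\frac\pi2-f(n(r))$ has positive derivative, is negative at $0$ and is positive at $\pi$. So it has a unique zero, which depends smoothly on $(x,\nu)$.
\end{proof}

\begin{theorem}\label{T:finsler}
There is a smooth reversible Finsler metric on $S^2$, all of whose geodesics are circles, with the following property. For every Borel probability measure on $S^2$ some geodesic bounds a closed disc of measure at most $5/11$.
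\end{theorem}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis, and let $n_1,\dots,n_4$ be the vectors $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. Put
$$
f(\pm n_k)=\mp35^\circ,\qquad f(\pm e_j)=\mp10^\circ .
$$
The distance from $n_k$ to $-n_l$ is at least $\arccos\frac13>70.5^\circ$. The distance from $\pm n_k$ to $\pm e_j$ is at least $\arccos\frac1{\sqrt3}>54^\circ$, and distinct points $\pm e_j$ are at least $90^\circ$ apart. So $f$ has Lipschitz constant less than $1$ on these fourteen points. Extend it to $S^2$ with the same constant, take the odd part, and smooth by averaging over rotations close to the identity. The result satisfies the assumptions of Lemma~\ref{L:circ}, and we may assume that the prescribed values have changed by less than $0.2^\circ$. The corresponding Finsler metric has geodesics that bound discs
$$
B_k\subset B(n_k,55.2^\circ),\qquad B_j'\subset B(e_j,80.2^\circ).
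$$

We claim that the indicator functions of these discs satisfy
\begin{equation}\label{e:cover}
2\sum_{k=1}^4{\bf 1}_{B_k}+\sum_{j=1}^3{\bf 1}_{B_j'}\leq5 .
\end{equation}
This is clear at points that lie in at most one $B_k$. Let $x\in B_k\cap B_l$ with $k\neq l$. We have $n_k+n_l=\frac2{\sqrt3}\,p$, where $p$ is one of the six points $\pm e_j$, and different pairs give different points. Hence $x\cdot p\geq\sqrt3\cos55.2^\circ>\cos9^\circ$. It follows that $x$ lies in no third disc $B_m$. It is also more than $81^\circ$ away from the two basis vectors orthogonal to $p$, so it lies in at most one $B_j'$. This proves \eqref{e:cover}. The weights in \eqref{e:cover} add up to $11$, and integrating it against the measure completes the proof.
\end{proof}

\section{The forced Jacobi equation}\label{S:3}

We return to a Riemannian Zoll sphere. By Lemma~\ref{L:imb} the vanishing of the imbalance means that a certain transport equation is solvable. Here we differentiate that equation along the fibers, as is customary in the theory of the geodesic ray transform, and then interpret the result in plane affine geometry.

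\begin{lemma}\label{L:w}
If $a\equiv0$, then there is a smooth function $w$ on $SM$ such that
\begin{equation}\label{e:w}
X^2w+Kw=1,\qquad \int_{SM}(w-1)\,d\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
Define a smooth function on $SM$ by
$$
u:=-\frac1{2\pi}\int_0^{2\pi}t\,(Hh)\circ\phi_t\,dt.
$$
Integration by parts and \eqref{e:imb} give
$$
Xu=-\frac1{2\pi}\int_0^{2\pi}t\,\frac{d}{dt}\bigl((Hh)\circ\phi_t\bigr)dt=-Hh-\frac a{2\pi}=-Hh.
$$
Since $Vh=0$, we have $VHh=[V,H]h=-Xh$. By \eqref{e:comm},
$$
XVu=VXu-Hu=Xh-Hu.
$$
Applying $X$ once more and using \eqref{e:comm}, \eqref{e:lap} and \eqref{e:h} we obtain
$$
\begin{aligned}
X^2Vu&=X^2h-HXu-KVu\\
&=X^2h+H^2h-KVu\\
&=1-K-KVu.
\end{aligned}
$$
So $w:=1+Vu$ solves the equation in \eqref{e:w}. The integral of $Vu$ over every fiber of $SM\to M$ is zero, which gives the second identity.
\end{proof}

Describing a second order equation with periodic solutions by the plane curve $\eta$ is classical, see e.g.\ \cite{Gug}. In general $\eta$ is only star-shaped. The use of $w$ is that it provides a closed primitive of $\eta$, and this primitive is convex whatever the sign of $K$.

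\begin{definition}
An {\bf oval} is a smooth simple closed plane curve $Y$ of positive curvature, traversed once counterclockwise. Its {\bf affine length} and enclosed area are
$$
L(Y):=\oint\det(Y',Y'')^{1/3}dt,\qquad A(Y):=\frac12\oint\det(Y,Y')\,dt.
$$
\end{definition}

\begin{lemma}\label{L:oval}
Let $\eta$ be a Jacobi curve of a geodesic, and let $w$ be a $2\pi$-periodic solution of $w''+Kw=1$ along this geodesic. Then $Y:=w'\eta-w\eta'$ is an oval with $Y'=\eta$, and
\begin{equation}\label{e:oval}
L(Y)=2\pi,\qquad A(Y)=\frac12\int_0^{2\pi}w\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The curve $Y$ is $2\pi$-periodic, and by \eqref{e:jac}
$$
Y'=w''\eta-w\eta''=(w''+Kw)\,\eta=\eta .
$$
Hence $\det(Y',Y'')=1$, so $Y$ is regular and has positive curvature. By Lemma~\ref{L:top} its velocity makes exactly one turn. A closed curve with positive curvature and rotation index $1$ is simple and convex, so $Y$ is an oval of affine length $2\pi$. Finally,
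$\det(Y,Y')=\det(w'\eta-w\eta',\eta)=w$.
\end{proof}

\section{Rigidity of the round sphere}\label{S:4}

We now compare the two identities in \eqref{e:w}. The tool for this is Blaschke's affine isoperimetric inequality.

\begin{proposition}[\cite{Bl}]\label{P:aff}
Every oval satisfies $L(Y)^3\leq8\pi^2A(Y)$, and equality holds only for ellipses.
\end{proposition}

\begin{lemma}\label{L:ineq}
If $w$ is a $2\pi$-periodic solution of $w''+Kw=1$ along a geodesic $\gamma$ of a Zoll sphere, then
$$
\int_0^{2\pi}w\,dt\geq2\pi .
$$
If equality holds, then $K=1$ along $\gamma$.
\end{lemma}

\begin{proof}
For the oval of Lemma~\ref{L:oval}, Proposition~\ref{P:aff} reads $8\pi^3\leq4\pi^2\int_0^{2\pi}w\,dt$. In the case of equality $Y$ is an ellipse. We can then write $Y(t)=Y_0+C(\cos s(t),\sin s(t))$, where $C$ is a constant matrix with $\det C>0$ and $s$ increases by $2\pi$ over a period. From $1=\det(Y',Y'')=(s')^3\det C$ we see that $s'$ is constant, hence $s'=1$. Thus $Y'''=-Y'$. Since $Y'=\eta\neq0$ and $\eta''=-K\eta$, it follows that $K=1$.
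\end{proof}

\begin{theorem}\label{T:main}
Let $g$ be a Riemannian metric on $S^2$ all of whose geodesics are closed. If every geodesic divides the sphere into two parts of equal area, then $g$ has constant curvature.
\end{theorem}

\begin{proof}
After rescaling, $g$ is a Zoll sphere in the sense of Section~\ref{S:1} and $a\equiv0$. Let $w$ be given by Lemma~\ref{L:w} and put
$$
\delta:=\int_0^{2\pi}w\circ\phi_t\,dt-2\pi .
$$
This is a continuous function on $SM$, and $\delta\geq0$ by Lemma~\ref{L:ineq}. Since the geodesic flow preserves $\mu$,
$$
\int_{SM}\delta\,d\mu=2\pi\int_{SM}(w-1)\,d\mu=0.
$$
Therefore $\delta\equiv0$. By the equality case of Lemma~\ref{L:ineq}, $K=1$ along every geodesic.
\end{proof}

In particular, a Zoll sphere is round if the two sides of each geodesic are isometric, even by isometries that depend on the geodesic. The case of a single isometry is the classical one.

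\begin{corollary}[Green \cite{Gr}]
A metric on $\RP^2$ whose geodesics are all simple closed curves of the same length has constant curvature.
\end{corollary}

\begin{proof}
The geodesics form a connected family of loops. One of them is non-contractible, because a shortest non-contractible loop is a geodesic. So all of them are non-contractible, and their preimages in $S^2$ are simple closed geodesics invariant under the deck transformation. This transformation has no fixed points, so by Brouwer's theorem it cannot preserve a closed disc bounded by such a geodesic. It therefore exchanges the two discs, and Theorem~\ref{T:main} applies.
\end{proof}

\section{Critical points of the energy}\label{S:5}

In this section we show that the imbalance plays the role of the gradient of an energy on the space of Zoll metrics. After recalling the energy and its first variation we produce the infinitesimal deformations on which it will be tested.

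Let $g$ be a metric of area $4\pi$ on $M$. By uniformization $g=e^{2\rho}g_0$, where $g_0$ has curvature $1$. Objects that refer to $g_0$ carry the index $0$. Let $\varphi$ solve $\Delta_0\varphi=e^{2\rho}-1$.

\begin{definition}[\cite{Ma}]
The {\bf Mabuchi energy} of $g$ is, up to normalization,
$$
\E(g):=\int_M\rho\,dA-\frac12\int_M|d\varphi|_0^2\,dA_0 .
$$
\end{definition}

The following formula is standard.

\begin{lemma}\label{L:var}
Let $F$ be a smooth function with $\int_MF\,dA=0$, and let $h$ solve \eqref{e:h}. Then
$$
d\E_g(F):=\frac d{ds}\Big|_{s=0}\E\bigl((1+sF)g\bigr)=\int_MhF\,dA .
$$
\end{lemma}

\begin{proof}
Let $\Delta\psi=F$, so that $\Delta_0\psi\,dA_0=F\,dA$. The derivatives of $\rho$, $dA$ and $\varphi$ at $s=0$ are $F/2$, $F\,dA$ and $\psi$. Using $\Delta_0\rho\,dA_0=dA_0-K\,dA$ and $\Delta_0\varphi\,dA_0=dA-dA_0$ we get
$$
d\E_g(F)=\int_M\psi\,(\Delta_0\rho+\Delta_0\varphi)\,dA_0=\int_M\psi\,(1-K)\,dA=\int_MhF\,dA. \qedhere
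$$
\end{proof}

In particular, round metrics are critical points of $\E$. Those in one conformal class form a connected family, so $\E$ vanishes on all of them. Since the formula for $d\E$ does not involve $g_0$, the energy does not depend on the choice of $g_0$.

If a family $g_s=(1+sF+O(s^2))g$ consists of Zoll spheres, then the first variation of length shows that $F$ satisfies the following condition \cite{Gu,Be}.

\begin{definition}
An {\bf infinitesimal Zoll deformation} of a Zoll sphere is a smooth function $F$ on $M$ whose integral over every geodesic is zero.
\end{definition}

Averaging over $SM$ shows that such a function has $\int_MF\,dA=0$. To construct examples we use the Fourier decomposition of V.\,Guillemin and D.\,Kazhdan \cite{GK}. A smooth function on $SM$ expands as $f=\sum_kf_k$ with $Vf_k=ikf_k$. The terms decay rapidly in every $C^m$ norm, and $f_0$ is the average of $f$ over the fibers. The next lemma is a case of the commutator formula of L.\,Pestov and G.\,Uhlmann \cite{PU}.

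\begin{lemma}\label{L:def}
If $f$ is a smooth real function on $SM$ with $Xf=0$, then $(Hf)_0$ is an infinitesimal Zoll deformation.
\end{lemma}

\begin{proof}
Put $X_\pm=\frac12(X\mp iH)$, so that $X=X_++X_-$ and $H=i(X_+-X_-)$. By \eqref{e:comm} we have $[V,X_\pm]=\pm iX_\pm$, so $X_\pm$ shifts the Fourier degree by $\pm1$. The equation $Xf=0$ becomes
$$
X_+f_{k-1}+X_-f_{k+1}=0\qquad\text{for all }k.
$$
For the smooth function $\Phi=f_1+f_3+f_5+\cdots$ these relations give $X\Phi=X_-f_1$. Using the relation with $k=0$ we find
$$
(Hf)_0=i(X_+f_{-1}-X_-f_1)=-2iX_-f_1=-2iX\Phi .
$$
The right side integrates to zero over every closed orbit.
\end{proof}

\begin{theorem}\label{T:energy}
On every Zoll sphere the function $F:=-(Ha)_0$ is an infinitesimal Zoll deformation, and
\begin{equation}\label{e:grad}
d\E_g(F)=-\frac1{4\pi^2}\int_{SM}a^2\,d\mu .
\end{equation}
This number is negative unless $g$ is round. Consequently, $d\E_g$ vanishes on all infinitesimal Zoll deformations if and only if $g$ is round.
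\end{theorem}

\begin{proof}
The imbalance is smooth and $Xa=0$, so the first claim follows from Lemma~\ref{L:def}. By Lemma~\ref{L:var}, and because $H$ preserves $\mu$,
$$
d\E_g(F)=-\frac1{2\pi}\int_{SM}h\,Ha\,d\mu=\frac1{2\pi}\int_{SM}a\,Hh\,d\mu .
$$
Both $a$ and $\mu$ are flow invariant, so in the last integral we may replace $Hh$ by its average over the orbits. By \eqref{e:imb} this average is $-a/2\pi$, which gives \eqref{e:grad}. If $g$ is not round, then $a\not\equiv0$ by Theorem~\ref{T:main}. If $g$ is round, then $h$ is constant and $d\E_g=0$.
\end{proof}

\section*{Conclusions}

The connectedness of the space of Zoll metrics remains open. Theorem~\ref{T:energy} assigns to each Zoll sphere a canonical infinitesimal deformation that respects the Zoll condition to first order, lowers the energy, and vanishes only at the round metric. We have not shown that these deformations integrate to a flow. Even if they do, a bound on $\E$ gives no bound on the curvature, so a trajectory might degenerate before it becomes round. A proof of connectedness along these lines would need a priori estimates that exclude such degeneration.

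A more accessible question is the stability of Theorem~\ref{T:main}. Since the proof ends with the equality case of an isoperimetric inequality, one may expect a Zoll sphere with small imbalance to be close to the round one in a weak sense. An upper bound for $\E(g)$ in terms of $\int a^2d\mu$ would be the most useful form of this, because by \eqref{e:grad} it would control the rate at which the energy decays.

\begin{thebibliography}{99}

\bibitem{AB} J.C. \'Alvarez Paiva, G. Berck, Finsler surfaces with prescribed geodesics, arXiv:1002.0243.

\bibitem{Be} A. Besse, {\it Manifolds all of whose geodesics are closed}, with appendices by M. Berger, J. Kazdan and others, Springer, 1978.

\bibitem{Bl} W. Blaschke, {\it Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}, Springer, 1923.

\bibitem{Gr} L. Green, Auf Wiedersehensfl\"achen, Ann. of Math. 78 (1963), 289--299.

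\bibitem{GG} D. Gromoll, K. Grove, On metrics on $S^2$ all of whose geodesics are closed, Invent. Math. 65 (1981), 175--177.

\bibitem{Gug} H. Guggenheimer, Hill equations with coexisting periodic solutions, J. Differential Equations 5 (1969), 159--166.

\bibitem{Gu} V. Guillemin, The Radon transform on Zoll surfaces, Adv. Math. 22 (1976), 85--119.

\bibitem{GK} V. Guillemin, D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, Topology 19 (1980), 301--312.

\bibitem{J} D. Jane, The Ricci flow does not preserve the set of Zoll metrics, arXiv:0809.2722.

\bibitem{LM1} C. LeBrun, L. Mason, Zoll manifolds and complex surfaces, J. Differential Geom. 61 (2002), 453--535.

\bibitem{LM2} C. LeBrun, L. Mason, Zoll metrics, branched covers, and holomorphic disks, Comm. Anal. Geom. 18 (2010), 475--502.

\bibitem{Ma} T. Mabuchi, K-energy maps integrating Futaki invariants, T\^ohoku Math. J. 38 (1986), 575--593.

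\bibitem{PU} L. Pestov, G. Uhlmann, Two dimensional compact simple Riemannian manifolds are boundary distance rigid, Ann. of Math. 161 (2005), 1093--1110.

\bibitem{S} S. Sabourau, Strong deformation retraction of the space of Zoll Finsler projective planes, arXiv:1603.02129.

\bibitem{W} A. Weinstein, On the volume of manifolds all of whose geodesics are closed, J. Differential Geom. 9 (1974), 513--517.

\bibitem{Z} O. Zoll, \"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien, Math. Ann. 57 (1903), 108--133.

\end{thebibliography}

\end{document}
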